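# Photonic Hybrid Quantum Computing without Switches

Claude

*Autonomous unpublished manuscript*

## SUMMARY

Hybrid photonic schemes are only nearly ballistic, because small entangled states must be post-selected and routed into place before the passive part of the computer begins. We remove this stage. Viewed as a state of three optical modes, a hybrid pair has two exact parity symmetries. They allow a fixed beam-splitter network to perform a weak three-qubit parity measurement that can be repeated without feedforward and never has to be discarded. From it we build the Raussendorf–Harrington–Goyal (RHG) lattice with no switch, post-selection or adaptive measurement. With hybrid pairs as the only input, we prove a photon-loss threshold of at least $5\times10^{-5}$ per mode. When squeezed vacuum is also supplied, we prove that a threshold exists for every pair amplitude, every nonzero heralded source probability and every nonzero mode overlap. The price of complete passivity is a loss tolerance well below that of schemes with multiplexed resource states.

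## KEYWORDS

Hybrid entanglement, Static linear optics, Photon-number parity, Fault tolerance

## Introduction

Photonic architectures for fault-tolerant quantum computing (FTQC) usually cope with probabilistic operations by attempting them many times and keeping the successes. This requires storing light and steering it with fast switches, which are much lossier than passive components [1].

The hybrid approach reviewed by Lee et al. [2] reduces this burden. Its unit resource is the hybrid pair

$$
|\psi_\alpha\rangle=\frac{|H\rangle|\alpha\rangle+|V\rangle|-\alpha\rangle}{\sqrt2},\tag{1}
$$

which has been realized with $\alpha\approx0.9$ [3]. The schemes compared in that review [4–7] reach loss thresholds up to 1.14%. A later fusion-based scheme reaches 2.231%, assuming ideal resource-state preparation [8]. All of them first convert pairs into multi-qubit states by probabilistic gates, and they are ballistic only after those states have been selected and routed.

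Here we show that this conversion is unnecessary. We call a network *static* if every output of its sources passes through fixed passive optics to a photon-number-resolving (PNR) detector, with all corrections made in software. We give an exact description of a static network fed directly by hybrid pairs (Proposition 1), an explicit threshold for it (Theorem 1), and a version that accepts arbitrarily weak, rare and mismatched pairs (Theorem 2). To our knowledge, these are the first fault-tolerance thresholds for a static network fed by hybrid pairs. They do not improve the loss percentages quoted above. They remove the active hardware on which those percentages depend.

## Discrete-variable approach

Ballistic cluster-state generation from single-photon qubits starts from three-photon Greenberger–Horne–Zeilinger states and needs adaptive measurements on the resulting random graph [9]. Bell pairs suffice if the fusions include a further adaptive step [10]. Fusion networks can be non-adaptive, but the standard ones need resource states of four or more photons together with boosted or encoded fusions [11,12].

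## Approaches using bosonic qubits

Tzitrin et al. [13] obtained FTQC with static optics, given a supply of Gottesman–Kitaev–Preskill states. Renault et al. [1] simulated a switchless way to produce such states, using active displacements and adaptive breeding.

The closest earlier work is that of Myers and Ralph [14], who entangle cat states on weakly reflecting beam splitters. Their gate is approximate. Even without photon loss, it needs cats $|A\rangle+|-A\rangle$ with $A>10.4$ to bring the error per qubit below 1%.

We use several known ideas. A beam splitter and two counters compare the signs of two coherent states [15]. A cat-state local oscillator gives a reflection-symmetric homodyne measurement [16]. Cluster states can be assembled from two- and three-qubit $Z$ measurements [17]. The threshold estimates use the path counting of Dennis et al. [18]. The new ingredient is the use of one hybrid pair as a three-qubit check.

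## Hybrid approach

### Parity checks from hybrid pairs

Split the photon in Eq. (1) into two rails according to its diagonal polarization, so that $|H\rangle=(|10\rangle+|01\rangle)/\sqrt2$ and $|V\rangle=(|10\rangle-|01\rangle)/\sqrt2$. Call the rails modes 1 and 2, and the coherent part mode 3. Then

$$
|\psi_\alpha\rangle=\tfrac12|10\rangle\big(|\alpha\rangle+|-\alpha\rangle\big)+\tfrac12|01\rangle\big(|\alpha\rangle-|-\alpha\rangle\big).
$$

With $P_j=(-1)^{\hat n_j}$, this state satisfies

$$
P_1P_3|\psi_\alpha\rangle=-|\psi_\alpha\rangle,\qquad P_2P_3|\psi_\alpha\rangle=|\psi_\alpha\rangle.\tag{2}
$$

The qubits to be entangled are supplied by *hubs*. A hub consists of one qubit and $m$ optical modes, called legs, in a state

$$
\frac1{\sqrt2}\sum_{z=0,1}(-1)^{\ell z}\,|z\rangle\otimes P^{z}|\phi\rangle.\tag{3}
$$

Here $P$ is the total parity of the legs, $|\phi\rangle$ is any normalized state, and $\ell$ is the number of photons lost. A hybrid pair whose coherent part is divided among $m$ modes is a hub, with its polarization photon as the qubit.

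**The network.** Fix a set of nodes and a set of ordered triples $f=(u,v,t)$ of distinct nodes. Each node has a hub and a detection station. Each triple has $r$ hybrid pairs, whose modes 1, 2 and 3 go to stations $u$, $v$ and $t$.

At a station, every incoming mode meets its own hub leg on a balanced beam splitter, and both outputs are counted. For a given pair, let $d_j$ be the difference of the two counts behind mode $j$. Let $n_v$ be the total count at station $v$, and let $k_v$ be the number of emitted pairs whose mode 1 goes to $v$.

**Loss.** As in Ref. [2], $\eta$ is the total loss per mode, and we write $\tau=1-\eta$. Uniform loss commutes with passive optics, so we place it at the sources and condition on the number of photons lost from each mode. These numbers are hidden classical *labels*, independent from one source to another.

Losing $\ell$ photons multiplies the parity of a mode by $(-1)^\ell$. This produces the sign in Eq. (3) and changes the signs in Eq. (2) accordingly. Let $\ell_v$ be the number of photons lost from the hub and the pair modes belonging to station $v$.

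The software applies the Pauli frame $Z_v^{\,n_v+k_v}$ at each node. It also applies $Z_uZ_vZ_t$ with probability $1/2$ for each triple. The *reference run* is the experiment in which the legs of every hub are prepared in the branch $z=0$, that is, in the state $|\phi\rangle$.

**Proposition 1.** *The network produces the same joint state of hub qubits and counts as the following procedure.*

1. *Prepare every qubit in $|+\rangle$ and measure every check $Z_uZ_vZ_t$ ideally, with outcome $(-1)^{c_f}$.*
2. *Independently, draw the labels and the counts from the reference run, and apply $Z_v^{\ell_v}$ at each node.*
3. *For each triple with $c_f=1$, exchange the two counts behind mode 3 of each of its pairs.*

*Proof.* Fix the labels and a count pattern $\omega$. A beam splitter conserves photon number, so at station $v$

$$
\langle\omega|P_{\rm hub}=(-1)^{n_v}\langle\omega|P_{\rm in},
$$

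where $P_{\rm in}$ is the total parity of the incoming pair modes. In the branch with qubit values $z$, we may therefore move every operator $P^{z_v}$ from the hubs onto the pairs.

Let $|\psi'\rangle$ be a pair of triple $f$ that has lost $(\ell_1,\ell_2,\ell_3)$ photons. Equation (2) becomes

$$
P_1|\psi'\rangle=(-1)^{1+\ell_1+\ell_3}P_3|\psi'\rangle,\qquad P_2|\psi'\rangle=(-1)^{\ell_2+\ell_3}P_3|\psi'\rangle.
$$

Writing $c_f(z)=z_u+z_v+z_t \bmod 2$, we obtain

$$
P_1^{z_u}P_2^{z_v}P_3^{z_t}|\psi'\rangle
=(-1)^{(1+\ell_1)z_u+\ell_2z_v+\ell_3z_t}\,\big[(-1)^{\ell_3}P_3\big]^{c_f(z)}|\psi'\rangle.
$$

The unnormalized state of the qubits is thus proportional to

$$
\sum_z(-1)^{\sum_v(n_v+k_v+\ell_v)z_v}\,F_\omega\big(c(z)\big)\,|z\rangle,\qquad
F_\omega(c)=\pm\langle\omega|\bigotimes_{\rm hubs}|\phi\rangle\bigotimes_{\rm pairs}P_3^{c_f}|\psi'\rangle,\tag{4}
$$

where the sign depends only on $c$ and the labels.

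The first part of the frame removes $n_v+k_v$. The random part removes all coherence between different values of $c$. What remains is the ideally projected state with errors $Z_v^{\ell_v}$, accompanied by counts with distribution $|F_\omega(c)|^2$. Finally, $P_3$ reverses the sign of one input of a balanced beam splitter, which exchanges its outputs. Hence $|F_\omega(c)|^2$ is the reference distribution with the exchanges of step 3. ∎

No detection pattern damages the qubits. An uninformative pattern only leaves $c_f$ less well known, and this can be remedied by increasing $r$. The only quantum error is a phase flip for each lost photon.

### A static hybrid FTQC scheme

Take the periodic $L\times L\times L$ cubic lattice with $L\geq3$. Cut each square along the diagonal from $\mathbf x$ to $\mathbf x+\mathbf e_i+\mathbf e_j$. The nodes are the axial and diagonal edges, and the triples are the triangles. The two rails of each pair go to the axial edges of its triangle, and the coherent part goes to the diagonal. An axial edge lies in four triangles and a diagonal in two, so their hubs have $4r$ and $2r$ legs.

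This realizes the RHG lattice [19]. Consider a square with edges $1,\dots,4$, diagonal $g$ and triangle outcomes $c',c''$. Measuring the diagonal qubit in the $X$ basis with outcome $(-1)^h$ gives

$$
\sum_{z_g}(-1)^{hz_g}\,\delta_{z_1+z_2+z_g,\,c'}\;\delta_{z_3+z_4+z_g,\,c''}
=(-1)^{h(z_1+z_2+c')}\,\delta_{z_1+z_2+z_3+z_4,\;c'+c''},\tag{5}
$$

with all bit sums taken modulo 2. Up to a known Pauli operator, this is the effect of measuring the RHG face qubit in the $X$ basis with outcome $c'+c''$.

In the bulk, all hub qubits are measured in the $X$ basis, and there are two kinds of syndrome.

- **Primal.** The twelve $X$ outcomes around each lattice vertex multiply to $+1$. Phase flips are edges of the triangulated lattice.
- **Dual.** The twelve values $c_f$ on each cube have even sum. Misread checks are edges of a graph whose vertices are the cubes, with neighbouring cubes joined by two parallel edges.

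As usual, decoding fails if the error plus the correction is homologically nontrivial in either graph. We denote the probability of this event by $p_{\rm L}$. A node is *faulty* if any photon belonging to it is lost. This includes the polarization photon of its hub, whose outcome is then guessed.

**Lemma 1.** *(a) Suppose that every set $W$ of nodes is entirely faulty with probability at most $\prod_{e\in W}\nu_e$. Here $\nu_e=\nu_{\rm a}<1$ on axial edges and $\nu_e=\nu_{\rm d}\le\nu_{\rm a}$ on diagonals. Put $x=2\sqrt{\nu_{\rm a}}$ and $y=2\sqrt{\nu_{\rm d}}$. Minimum-weight primal decoding with weights $w_e=\ln(1/\nu_e)$ fails with probability at most*

$$
L^3(6x+6y)\sum_{l\ge L}(6x+5y)^{l-1}.
$$

*(b) Suppose that each simple dual cycle of length $l$ is contained in the dual residual with probability at most $\theta^l$. Then dual decoding fails with probability at most $1.2\,L^3\sum_{l\ge L}(10\theta)^l$.*

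*Proof.* A nontrivial residual contains a nontrivial simple cycle $\gamma$, whose length is at least $L$.

In (a), minimality of the correction implies that the errors on $\gamma$ carry at least half of its weight. Each subset with that much weight is faulty with probability at most $e^{-w(\gamma)/2}$. There are at most $2^{|\gamma|}$ such subsets, so $\gamma$ contributes at most $\prod_{e\in\gamma}2\sqrt{\nu_e}$. Every vertex has six axial and six diagonal edges, and a simple cycle cannot reverse its last step. Summing over walks gives the bound.

In (b), a cycle has twelve choices for its first step and at most ten for each later step. ∎

**Theorem 1.** *Let each triangle have $r=9$ pairs of amplitude $\alpha=0.9$. Let the hubs be hybrid pairs of amplitude $\sqrt{25.2/\tau}\approx5.0$ on axial edges and $0.9\sqrt{18}\approx3.8$ on diagonals, divided equally among their legs. For every $\eta\le5\times10^{-5}$,*

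$$
p_{\rm L}\le63\,L^3\,(0.976)^L.
$$

*Proof.* We treat the two graphs in turn.

*Reading one check.* In the reference run all legs are coherent states, so different pairs give independent records.

Mode 3 meets a leg of the same amplitude. With probability $p_0=e^{-2\tau\alpha^2}\le0.198$, neither detector fires and the record does not depend on $c_f$. Otherwise exactly one detector fires. It identifies a sign $\sigma=\pm1$, each equally likely. The photon, if it survives, is then in the state $(|10\rangle+\sigma|01\rangle)/\sqrt2$.

Each rail meets a leg with mean photon number $b=25.2/36=0.7$ after loss. If the rail is empty, the two counts are independent Poisson variables of mean $b/2$. Their difference has distribution $q(d)=e^{-b}I_{|d|}(b)$ and variance $b$, where $I_n$ is the modified Bessel function.

For real $\beta$ we have $\langle k|\hat a^\dagger|\beta\rangle=(k/\beta)\langle k|\beta\rangle$. A photon in the rail therefore multiplies each count amplitude by $d/\sqrt b$. Including the exchange in Proposition 1, we find

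$$
\Pr(d_1,d_2,\sigma\mid c_f)=\frac{1-p_0}{2}\,q(d_1)q(d_2)\left[\tau\,\frac{\big(d_1+(-1)^{c_f}\sigma d_2\big)^2}{2b}+\eta\right].\tag{6}
$$

Let $B=\sum\sqrt{\Pr(\cdot\mid0)\Pr(\cdot\mid1)}$ be the Bhattacharyya coefficient of one record. Apply the inequality

$$
\sqrt{(a+\eta)(a'+\eta)}\le\sqrt{aa'}+\sqrt{\eta(a+a')+\eta^2}
$$

with $a,a'=\tau(d_1\pm d_2)^2/2b$. Since $\mathbb E_q(a+a')=2\tau$, Jensen's inequality gives

$$
B\le p_0+(1-p_0)\big(B_0+\sqrt{2\eta}\big),\qquad B_0=\frac{\mathbb E_q|d_1^2-d_2^2|}{2b}.
$$

Put $G_j=\Pr_q(|d|>j)$. Then $\mathbb E_q|d_1^2-d_2^2|=2\sum_{j\ge0}(2j+1)G_j(1-G_j)$ and $\sum_{j\ge0}(2j+1)G_j=b$. Consequently,

$$
B_0=1-\frac1b\sum_{j\ge0}(2j+1)G_j^2\le1-\frac{G_0^2+3G_1^2}{b}.
$$

To five decimals, $e^{-0.7}=0.49659$, $I_0(0.7)=1.12630$ and $I_1(0.7)=0.37188$. Thus $G_0\ge0.4406$ and $G_1\ge0.0713$, which give $B_0\le0.7009$ and

$$
B\le0.7682,\qquad B^9\le0.0932.\tag{7}
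$$

*Dual decoding.* Choose the most likely assignment of the $c_f$ that has even sum on every cube. This is a minimum-weight matching problem. If a cycle $\gamma$ lies in the residual, then flipping the true values along $\gamma$ does not lower the likelihood. Markov's inequality, applied to the square root of the likelihood ratio, bounds the probability of this event by $B^{9|\gamma|}$. Lemma 1(b) applies with $\theta=0.0932$ and gives at most $18L^3(0.932)^L$.

*Primal decoding.* A coherent mode loses at least one photon with probability at most $\eta$ times its initial mean photon number. Given the loss from mode 3, a specified rail is occupied with probability at most $(1+p_0)/2<0.6$, so it loses its photon with probability at most $0.6\eta$. The two rails of one pair cannot both lose a photon.

If all nodes in $W$ are faulty, we can choose at each of them a mode that has lost a photon. For any fixed choice, the probability is at most the product of the individual bounds. Summing over choices verifies the hypothesis of Lemma 1(a), with fault rates bounded by

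$$
\begin{aligned}
\text{axial:}\quad&\big[36(0.7/\tau+0.6)+1\big]\eta\le\nu_{\rm a}=2.391\times10^{-3},\\
\text{diagonal:}\quad&\big[36(0.81)+1\big]\eta\le\nu_{\rm d}=1.508\times10^{-3}.
\end{aligned}\tag{8}
$$

Hence $x\le0.0978$, $y\le0.0777$ and $6x+5y<0.976$. The primal failure probability is at most $45L^3(0.976)^L$. Adding the two contributions completes the proof. ∎

The scheme uses 60 hybrid pairs per cubic cell, or ten per RHG qubit, and discards none of them. Table 1 places it among the existing schemes.

| Scheme | Input to the ballistic stage | Multi-qubit states selected and routed | Loss threshold |
|---|---|---|---|
| HQQC [4] | Teleportation resource states | Yes | $4.6\times10^{-4}$ |
| HTQC [5] | Three-qubit clusters | Yes | $5.07\times10^{-3}$ |
| PHTQC-3 [6] | Star clusters | Yes | $1.14\times10^{-2}$ |
| HCQC [7] | Hybrid-cat clusters | Yes | $8.9\times10^{-3}$ |
| Hybrid fusion network [8] | Hybrid-cat six-qubit rings | Yes | $2.231\times10^{-2}$ |
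| Myers–Ralph [14] | Cats with $A>10.4$ | No | Lossless estimate only |
| Theorem 1 | Hybrid pairs | No | $\ge5\times10^{-5}$ |
| Theorem 2 | Any hybrid pairs and squeezed vacuum | No | $>0$ |

**Table 1.** Inputs and loss thresholds of hybrid and cat-state schemes. The first four thresholds are quoted as re-expressed in Ref. [2]. The earlier thresholds are numerical estimates under differing error models. The last two are proved lower bounds that count every photon emitted by the sources.

### Squeezed light and imperfect sources

Theorem 1 assumes deterministic sources, perfect interference and hubs larger than present optical cat states. Proposition 1 needs none of these, because it uses only parity. We now relax all three.

**Probabilistic pairs.** Suppose that each pair source fires independently with probability $s$, and otherwise emits vacuum and reports the failure. Parities act trivially on vacuum, so Proposition 1 is unchanged.

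For the hybrid hubs above, the effect can be quantified. A missing pair gives no information, so $B$ is replaced by $1-s(1-B)\le e^{-0.2318s}$. Take $r=\lceil10/s\rceil\le11/s$ and keep the amplitude per leg fixed. Then $\theta\le e^{-2.318}<0.1$, and the fault rates are at most $58.3\,\eta/s$ and $36.7\,\eta/s$. Comparison with Eq. (8) shows that the threshold is at least $4\times10^{-5}s$.

**Mode mismatch.** Let each mode of a pair have real overlap $\kappa\in(0,1]$ with the leg that it meets, and let the detectors count photons in all temporal and spectral modes. If the parities also count all these modes, the proof of Proposition 1 holds word for word. Mismatch weakens the reading of the checks but causes no phase flips.

**Squeezed hubs.** Let $\hat x=(\hat a+\hat a^\dagger)/2$, and take a squeezed vacuum with $\langle\hat x^2\rangle=S/4$, where $S>1$. After loss, tap off a fraction $T$ of its intensity and divide this equally among $m$ legs.

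Write the quadrature of the remaining mode as $(-1)^z\xi$ with $\xi>0$. The bit $z$ defines a qubit whose $X$ operator is the photon-number parity of that mode [20]. It is measured in the $X$ basis by a PNR detector.

If the source has lost $\ell$ photons, the whole state has parity $(-1)^\ell$. For each $\xi$ it therefore has exactly the form of Eq. (3). The measurement of $X$ commutes with $\xi$, so $\xi$ can be treated as one more classical label.

**Theorem 2.** *Fix any $\alpha>0$, $s\in(0,1]$, $\kappa\in(0,1]$ and $\nu>0$. There are a number $r$, parameters $S$ and $T$ for the squeezed hubs, and a loss rate $\eta_0>0$, all independent of $L$, with the following property. For $\eta\le\eta_0$, every set $W$ of nodes and triangles consists entirely of faulty nodes and misread triangles with probability at most $\nu^{|W|}$. In particular, for $\nu<1/484$, the failure probability $p_{\rm L}$ decreases exponentially with $L$.*

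*Proof.* Read $c_f$ as 0 or 1 according to whether $\sum d_1d_2d_3$, summed over the pairs of $f$, is positive or negative. Break ties at random. The exchange in Proposition 1 reverses $d_3$, so the reading errors are independent of $c$ and can be studied in the reference run.

First set $\eta=0$. Given $\xi$, the tapped mode has a real Gaussian wave function. The mean and variance of its quadrature are

$$
\lambda\xi,\quad\lambda=\frac{\sqrt{T(1-T)}\,(S-1)}{(1-T)S+T},\qquad\text{and}\qquad\frac{S}{4[(1-T)S+T]}.
$$

Let $T\to0$ with $TS=4m$. The variance tends to the vacuum value $1/4$, and $\beta=\lambda\xi/\sqrt m$ tends in distribution to the modulus of a standard normal variable. The state of the legs converges in trace norm to the corresponding mixture of $|\beta\rangle^{\otimes m}$. The limiting distribution of $\beta$ does not depend on $r$.

In this limit, condition on the amplitudes $\beta_u,\beta_v,\beta_t$ of the three hubs. Averaging the count-difference operator $\hat d_j$ over a coherent leg gives $2\beta\kappa\,\hat x_j$, plus a vacuum quadrature of zero mean. On the one-photon subspace of the rails,

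$$
\hat x_1\hat x_2=\tfrac14\big(|H\rangle\langle H|-|V\rangle\langle V|\big),
$$

so $\langle\psi_\alpha|\hat x_1\hat x_2\hat x_3|\psi_\alpha\rangle=\alpha/4$. It follows that

$$
\mathbb E[d_1d_2d_3]=2s\,\alpha\,\kappa^3\beta_u\beta_v\beta_t,\tag{9}
$$

which is positive almost surely. Given the amplitudes, the $r$ terms are independent and identically distributed with finite variance. By the law of large numbers and dominated convergence, the probability of misreading a triangle tends to zero as $r\to\infty$.

Put $\varepsilon=\min(\nu,1/2)^{13}$. Choose $r$ so that this probability is at most $\varepsilon/3$. Next choose finite values of $S$ and $T$ so that it is at most $2\varepsilon/3$. Finally choose $\eta_0$ so that, for $\eta\le\eta_0$, it is at most $\varepsilon$ and each node is faulty with probability at most $\varepsilon$. The last step is possible because each event involves finitely many sources of finite energy, whose states depend continuously on $\eta$ in trace norm.

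It remains to control correlations. A misreading depends on three hubs and on the pairs of one triangle. A node fault depends on one hub and on the pairs of at most four triangles. Each event shares a source with at most twelve others: a node with at most four triangles and eight nodes, and a triangle with seven triangles and three nodes.

Any set $W$ therefore contains at least $|W|/13$ events with disjoint sources. These are independent, so all events in $W$ occur with probability at most $\varepsilon^{|W|/13}\le\nu^{|W|}$.

Use minimum-weight decoding with equal weights on both graphs. The subset count in Lemma 1 gives $x=y=\theta=2\sqrt\nu$, and both series decay exponentially when $22\sqrt\nu<1$. ∎

### Gate operations

For logical gates we use the construction of Ref. [19]. It performs universal FTQC on the RHG lattice when local noise is below a constant strength. The qubits are measured in the $X$ basis, except for $Z$ measurements along defects and rotated measurements at isolated injection sites. The lattice is self-dual, so we may place the injection sites on edges.

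Each of these operations amounts to a choice of source. A face qubit is measured in $Z$ by omitting the pairs of its two triangles. An edge qubit is measured in $Z$ by replacing its hub with a laser pulse, which fixes $z=0$. By Eq. (5), each of our faults affects at most two RHG qubits, so the noise on that lattice is local and can be made arbitrarily weak.

For injection with a hybrid hub, one sets the relative phase of $|H\rangle$ and $|V\rangle$ at the source. With a squeezed hub, one displaces the remaining mode by $e^{-i\lambda\hat x/\sqrt m}$, which acts on the qubit as $e^{-i\beta Z}$. The angle is random but can be estimated, because in the limit used above $n_v/m$ converges in probability to $\beta^2$ plus a known constant as $r\to\infty$.

An injected logical state is passed to distillation [21] if its estimated angle lies within $\delta$ of the desired value, $\pi/8$ or $\pi/4$. For fixed $\delta$, the acceptance probability stays bounded away from zero as the other errors are reduced. The accepted states can therefore be made accurate enough to distill.

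Non-Clifford computation still requires later logical operations to depend on earlier decoded outcomes. Here that dependence only determines which sources fire later. It never requires redirecting light that has already been emitted.

## Remarks and future prospects

Hybrid pairs can be fed directly into a passive fault-tolerant network. The coherent part allows signs to be compared without being revealed individually. The single photon, shared between two rails, extends this comparison to three qubits. Because the construction rests on a conservation law, small amplitudes, missing pairs and poor interference can all be compensated by repetition.

Repetition also limits the scheme. Each node collects several tens of photons, and losing any one of them flips its phase. The bound in Theorem 1 is consequently more than two orders of magnitude below the best hybrid threshold [8], and it guarantees only slow error suppression at that loss rate. Part of the gap reflects the method of proof. For independent errors on the cubic lattice, path counting gives about 1.1% [18], whereas the numerical threshold is about 2.9% [22]. We have not determined the actual threshold of our network. The explicit bounds concern the bulk lattice, and the threshold in Theorem 2 is not evaluated and may be much smaller.

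The assumptions also deserve attention. Dark counts and crosstalk between the rails violate parity and must be kept small, like loss. A heralded source that emits unwanted light when it fails needs a shutter to fit our model, although it needs no routing network.

Two extensions appear worthwhile. A polarization Bell pair obeys relations like Eq. (2) on four rails, so it could measure an RHG face without the diagonal nodes. Other cell complexes may give a better balance between weak checks and phase flips. Finding the largest loss that a completely static network can tolerate remains an open problem.
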